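\documentclass[aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\nth}{n_{\mathrm{th}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Atomic non-classicality: Squeezing enforces entanglement at all times in the anti-Jaynes-Cummings interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when a two-level atom and a Gaussian field mode, initially uncorrelated, are entangled at every later time under the anti-Jaynes-Cummings (AJC) interaction. For a field other than the vacuum, this happens if and only if the field has a non-zero squeeze parameter or one of the two subsystems is initially pure. The joint state then has a non-positive partial transpose at every $t>0$. Thus any amount of squeezing suffices, at any temperature, field intensity and detuning, even for a maximally mixed atom. In all remaining cases the state is separable up to an explicit time. It follows that the Wigner-Yanase non-classicality of the atom lies strictly below its pure state value at every $t>0$, for every non-vacuum Gaussian field. The results hold equally for the Jaynes-Cummings interaction.
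\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The quantum Rabi model couples a two-level atom to one field mode through rotating and counter-rotating terms. The former define the Jaynes-Cummings (JC) model \cite{jc} and the latter the anti-Jaynes-Cummings (AJC) model \cite{omolo}. Each has a conserved excitation number and is exactly solvable. The explicit solution, however, does not by itself decide whether a mixed atom-field state is entangled.

The state $\rho$ of the atom is conveniently monitored through the Wigner-Yanase skew information $I(\rho,K)=-\frac12\tr[\sqrt\rho,K]^2$ \cite{wy}. Its sum over the three spin components is the atomic non-classicality of Dai and Luo \cite{dailuo,daifuluo},
\begin{equation}
N(\rho)=\sum_{j=x,y,z}I(\rho,\sigma_j/2)=\frac12-\sqrt{\det\rho}\,,
\label{eq:N}
\end{equation}
which equals $\frac12$ for pure states and $0$ for the maximally mixed state. Mayero \cite{mayero} studied this quantity in the AJC model, for a ground state atom and a squeezed coherent field. He found mixed state values for all the squeeze parameters, intensities and coupling strengths that he plotted. As the joint state is pure there, a mixed atom means an entangled state. That observation rests on finitely many curves over finite time intervals.

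Related questions have a long history in the JC model. An atom in a strong coherent field is almost pure at half the revival time \cite{gea}. Rekdal, Skagerstam and Knight \cite{rekdal} showed, for an excited atom and a pure resonant field, that exact purity requires a special recursion among the photon probabilities, so that it fails in general. Specially designed fields do disentangle exactly \cite{goldberg}. For an excited atom and a resonant thermal field, Bose, Fuentes-Guridi, Knight and Vedral \cite{bose} proved that entanglement arises at every temperature. They conjectured that it is present at all $t>0$, and raised the cases of detuning and of two mixed subsystems. Scheel, Eisert, Knight and Plenio \cite{scheel} treated a thermal field and incoherent mixtures of the two atomic levels. They found a regime with positive partial transpose at all times, and reported another with entanglement at all $t>0$, to which we return in Sec.~\ref{sec:purity}. In both works the partial transpose splits into $2\times2$ blocks. Squeezing, displacement or atomic coherence destroys this structure, and for squeezed coherent thermal fields the negativity has been evaluated numerically \cite{mandal}. Analytic results for mixed qubits exist for pure dephasing couplings, where entanglement can be delayed or absent \cite{pernice,strzalka}.

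In this article we settle the question of entanglement at all times for every Gaussian field, every atomic state and every detuning. The answer proves the mixedness observed in \cite{mayero} and contains the conjecture of \cite{bose} as a special case. Its main feature is that neither subsystem needs to be pure once the field is squeezed.

Section~\ref{sec:model} sets up the model and expands its evolution at large field amplitude. Section~\ref{sec:dyn} states and proves the classification, and Sec.~\ref{sec:conc} concludes.

\section{The AJC model and its time evolution}
\label{sec:model}

Let $\sigma_+=\sigma_-^\dagger=\ket e\bra g$ and $\sigma_z=\ket e\bra e-\ket g\bra g$. Up to a constant, the AJC Hamiltonian is
\begin{equation}
\overline H=\hbar\omega\overline N+\hbar\lambda h\quad;\quad
\overline N=aa^\dagger+\sigma_-\sigma_+\quad;\quad
h=\Delta\sigma_z+a\sigma_-+a^\dagger\sigma_+\quad;\quad
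\Delta=\frac{\omega_0+\omega}{2\lambda}.
\label{eq:H}
\end{equation}
Here $\omega$ and $\omega_0$ are the field and atomic frequencies and $\lambda$ is the coupling constant. At $\omega_0=\omega$, $\Delta$ is the coupling strength parameter $\xi=\omega/\lambda$ of \cite{mayero}. We allow every real $\Delta$. Exchanging $\ket g$ and $\ket e$ turns $h$ into the JC interaction with $\Delta\to-\Delta$, so our results cover both models.

The operator $\overline N$ commutes with $h$ and generates local unitaries, which affect neither entanglement nor $N$. We therefore study
\begin{equation}
\rho(\tau)=U(\rho_a\otimes\rho_f)U^\dagger\quad;\quad U=e^{-i\tau h}\quad;\quad\tau=\lambda t .
\end{equation}
The atomic state $\rho_a$ is arbitrary. The field is in the Gaussian state
\begin{equation}
\rho_f=D(\alpha)S(r)\rho_{\mathrm{th}}S(r)^\dagger D(\alpha)^\dagger\quad;\quad
D(\alpha)=e^{\alpha a^\dagger-\bar\alpha a}\quad;\quad S(r)=e^{r(a^2-a^{\dagger2})/2},
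\label{eq:field}
\end{equation}
where $\alpha\in\mathbb C$, $r\ge0$ and $\rho_{\mathrm{th}}$ is thermal with mean photon number $\nth\ge0$. A squeezing phase can be removed by a rotation generated by $\overline N$, so Eq.~\eqref{eq:field} covers all single-mode Gaussian states. We call the field squeezed when $r>0$; its noise need not fall below the vacuum level. The setting of \cite{mayero} is $\nth=0$, $\rho_a=\ket g\bra g$.

Since $h^2$ is diagonal in the number basis,
\begin{equation}
U\ket{g,n}=\kappa_{n+1}\ket{g,n}-i\sqrt{n+1}\,s_{n+1}\ket{e,n+1}\quad;\quad
U\ket{e,n}=\bar\kappa_n\ket{e,n}-i\sqrt n\,s_n\ket{g,n-1},
\label{eq:U}
\end{equation}
where $\theta_n=\tau\sqrt{n+\Delta^2}$, $s_n=\sin\theta_n/\sqrt{n+\Delta^2}$ and $\kappa_n=\cos\theta_n+i\Delta s_n$ (with $s_0=\tau$ if $\Delta=0$).

\subsection{Evolution at finite temperature}

For $\nth>0$ we remove the field state by a local filter, at the price of a non-Hermitian Hamiltonian. To control the resulting unbounded operators we work on the space
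\[
\cD=\{f:\ \|f\|_\gamma=\|e^{\gamma\sqrt{a^\dagger a}}f\|<\infty\ \text{ for all }\gamma>0\}.
\]
Finite combinations of number states are dense in $\cD$, and $a$, $a^\dagger$ act continuously on it. Adjoints of unbounded operators are understood as formal adjoints on $\cD$. By an \emph{affine form} we mean a complex linear combination of $1$, $a$ and $a^\dagger$.

\begin{lemma}
\label{lem:exp}
Let $h_1$ be a $2\times2$ matrix of affine forms. The exponential series of $-ith_1$ defines a differentiable group of continuous operators on $\mathbb C^2\otimes\cD$. Moreover, let $M$ range over the constant matrices with $\|e^{-itM}\|\le1$ for all $t\ge0$. Then the operators $e^{-it(M+h_1)}$, $0\le t\le\tau$, and their adjoints form an equicontinuous family.
\end{lemma}

\begin{proof}
Expand in a Dyson series in $h_1$; the case $M=0$ is the exponential series. Apply the $k$th term to $\ket{j,n}$, $j\in\{g,e\}$. The result contains at most $n+k$ photons and has norm at most $(C\tau)^k(n+k)^{k/2}/k!$, where $C$ depends only on $h_1$. Hence
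\[
\big\|e^{-it(M+h_1)}\ket{j,n}\big\|_\gamma\le e^{\gamma\sqrt n}\sum_{k\ge0}\frac{(\sqrt2\,C\tau e^\gamma)^k}{k!}\big(n^{k/2}+k^{k/2}\big)\le C'e^{\gamma'\sqrt n},
\]
with $C'$ and $\gamma'$ independent of $n$, $t$ and $M$. The Cauchy-Schwarz inequality gives $\|e^{-it(M+h_1)}f\|_\gamma\le C''\|f\|_{\gamma'+1}$. The adjoints obey the same estimate. Absolute convergence justifies termwise differentiation and the group law.
\end{proof}

We call a $2\times2$ operator matrix $Z$ on $\cD$ \emph{PPT} (positive under partial transposition) if
\begin{equation}
\sum_{j,k}\langle f_j,Z_{kj}f_k\rangle\ge0\qquad\text{for all }f_j\in\cD .
\label{eq:ppt}
\end{equation}
For a state this is the usual notion. A state that violates it is called \emph{NPT} and is entangled \cite{peres}. Property \eqref{eq:ppt} is preserved by every \emph{local filter} $Z\mapsto(F_a\otimes F_f)Z(F_a\otimes F_f)^\dagger$, where $F_a$ is a constant matrix and $F_f$, $F_f^\dagger$ preserve $\cD$.

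Define $b>0$ by $\nth=(e^{2b}-1)^{-1}$ and put $\Gamma=D(\alpha)S(r)e^{-ba^\dagger a}$. Then $\rho_f=(1-e^{-2b})\Gamma\Gamma^\dagger$. On $\cD$ we have $a\Gamma=\Gamma a_-$ and $a^\dagger\Gamma=\Gamma a_+$, where
\begin{equation}
a_-=\alpha+e^{-b}\cosh r\;a-e^{b}\sinh r\;a^\dagger\quad;\quad
a_+=\bar\alpha+e^{b}\cosh r\;a^\dagger-e^{-b}\sinh r\;a .
\label{eq:apm}
\end{equation}
Thus $h\Gamma=\Gamma h_c$, with $h_c=\Delta\sigma_z+a_-\sigma_-+a_+\sigma_+$.

\begin{lemma}
\label{lem:filter}
On $\mathbb C^2\otimes\cD$ we have $U\Gamma=\Gamma e^{-i\tau h_c}$. If $\rho(\tau)$ is PPT, so is $Z=e^{-i\tau h_c}(\rho_a\otimes1)(e^{-i\tau h_c})^\dagger$.
\end{lemma}

\begin{proof}
For $\psi\in\mathbb C^2\otimes\cD$, the vector $\Gamma e^{-ith_c}\psi$ lies in the domain of the self-adjoint operator $h$ and solves its Schr\"odinger equation. Uniqueness of the solution gives the first claim.

Every finite combination $f$ of number states equals $\Gamma^\dagger\tilde f$ for some vector $\tilde f$. Taking adjoints in the first claim gives $\Gamma^\dagger U^\dagger(\ket j\otimes\tilde f)=(e^{-i\tau h_c})^\dagger(\ket j\otimes f)$. Hence $\langle\tilde f,\rho_{jk}(\tau)\tilde f'\rangle=(1-e^{-2b})\langle f,Z_{jk}f'\rangle$. So Eq.~\eqref{eq:ppt} holds for these combinations, and by continuity on $\cD$.
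\end{proof}

\subsection{Evolution at large field amplitude}

We now examine $Z$ far from the origin of phase space, in a direction $\varphi$. Write $a=e^{i\varphi}(X+iP)$ with $X$, $P$ Hermitian, so that $[X,P]=i/2$. With primes denoting derivatives in $\varphi$, Eq.~\eqref{eq:apm} becomes $a_-=\alpha+uX+u'P$ and $a_+=\bar\alpha+vX+v'P$, where
\[
u=e^{-b+i\varphi}\cosh r-e^{b-i\varphi}\sinh r\quad;\quad
v=e^{b-i\varphi}\cosh r-e^{-b+i\varphi}\sinh r\quad;\quad uv'-u'v=-2i .
\]
We consider only directions with $uv\ne0$, and define
\begin{equation}
m^2=uv=\cosh2r-\sinh2r\,\cosh(2b-2i\varphi),\quad\im m\ge0\quad;\quad
w=\frac vm\quad;\quad d=\frac{u\bar\alpha-v\alpha}{2}.
\label{eq:m}
\end{equation}
Squeezing enters the argument through the identity
\begin{equation}
\im m^2=\sinh2r\,\sinh2b\,\sin2\varphi .
\label{eq:imm}
\end{equation}

Take the atomic basis $\ket\pm=\ket g\pm w\ket e$, which is in general not orthogonal. It satisfies
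\[
(w\sigma_++w^{-1}\sigma_-)\ket\pm=\pm\ket\pm\quad;\quad
(w\sigma_+-w^{-1}\sigma_-)\ket\pm=\mp\ket\mp\quad;\quad\sigma_z\ket\pm=-\ket\mp .
\]
The coefficients of the first two operators in $h_c$ are $(ua_++va_-)/2m$ and $(ua_+-va_-)/2m$. After the displacement $X\to X+R$, the matrix of $h_c$ in this basis is therefore
\begin{equation}
h_R=\begin{pmatrix}mR+L&W_+\\W_-&-mR-L\end{pmatrix}\quad;\quad
L=mX+m'P+L_0\quad;\quad W_\pm=-\Delta\pm\frac{d-iP}{m},
\label{eq:hR}
\end{equation}
where $m'=(uv)'/2m$ and $L_0=(u\bar\alpha+v\alpha)/2m$. The change of basis and the displacement are local filters. Writing $\rho_a=\sum_{j,k=\pm}\varrho_{jk}\ket j\bra k$, we obtain from Lemma~\ref{lem:filter}
\begin{equation}
\rho(\tau)\text{ is PPT}\quad\Longrightarrow\quad Z_R=e^{-i\tau h_R}\varrho\,(e^{-i\tau h_R})^\dagger\text{ is PPT for all }R\text{ and }\varphi .
\label{eq:ZR}
\end{equation}
We shall repeatedly use the shift relation
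\begin{equation}
e^{itL}Pe^{-itL}=P-tm/2 .
\label{eq:shift}
\end{equation}

Let $\eps=1/R\to0^+$, with all other parameters fixed. We write $O(\eps^k)$ for $\eps^k$ times a family of operators that is equicontinuous on $\cD$ together with its adjoints. Such families are closed under sums and products. The next lemma splits the evolution into two branches, in the spirit of Gea-Banacloche's large field solution \cite{gea}, by a Schrieffer-Wolff expansion \cite{sw}.

\begin{lemma}
\label{lem:bands}
Let $\eta=e^{2i\tau mR}$. Then
\begin{equation}
e^{i\tau mR}e^{-i\tau h_R}=(1+\eps J_1+\eps^2J_2)\begin{pmatrix}G_+&0\\0&\eta G_-\end{pmatrix}\tilde J+O(\eps^3),
\label{eq:bands}
\end{equation}
where $\tilde J=1-\eps J_1+O(\eps^2)$, $G_\pm=e^{\mp i\tau L}\big(1+\eps q_\pm(P)+O(\eps^2)\big)$ and
\begin{gather*}
J_1=\frac1{2m}\begin{pmatrix}0&-W_+\\W_-&0\end{pmatrix}\quad;\quad
J_2=\frac1{4m^2}\begin{pmatrix}0&\{L,W_+\}\\-\{L,W_-\}&0\end{pmatrix}\quad;\\
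q_\pm(P)=\mp\frac i{2m}\int_0^\tau(W_+W_-)(P\mp tm/2)\,dt .
\end{gather*}
In the integral, $W_+W_-$ is regarded as a polynomial and evaluated at the shifted argument.
\end{lemma}

\begin{proof}
Let $\sigma_3=\mathrm{diag}(1,-1)$ and let $V$ be the off-diagonal part of $h_R$. Define off-diagonal matrices $J_k$ and diagonal matrices $\Lambda_k=VJ_k$ by
\[
m[\sigma_3,J_1]=-V\quad;\quad m[\sigma_3,J_2]=-[L\sigma_3,J_1]\quad;\quad m[\sigma_3,J_3]=J_1\Lambda_1-[L\sigma_3,J_2].
\]
Their entries are polynomials in $X$ and $P$. The matrices $J_1$, $J_2$ are as stated, and $\Lambda_1=\sigma_3W_+W_-/2m$. Put $J=1+\eps J_1+\eps^2J_2+\eps^3J_3$ and $\Lambda=L\sigma_3+\eps\Lambda_1+\eps^2\Lambda_2$. Comparing powers of $\eps$ gives
\[
h_RJ=J(mR\sigma_3+\Lambda)+O(\eps^3).
\]

Let $G(t)$ be the Dyson expansion of the evolution generated by $\Lambda$ about $e^{-itL\sigma_3}$, truncated after order $\eps^2$. By Lemma~\ref{lem:exp}, $i\dot G=\Lambda G+O(\eps^3)$ uniformly on $[0,\tau]$. By Eq.~\eqref{eq:shift}, $G(\tau)=\mathrm{diag}(G_+,G_-)$ has the stated form. Set $\tilde J=1-\eps J_1+\eps^2(J_1^2-J_2)$ and
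\[
\Phi(t)=J\,\mathrm{diag}(1,e^{2itmR})\,G(t)\,\tilde J .
\]
Since $|e^{2itmR}|\le1$, we have $\Phi(0)=1+O(\eps^3)$ and $i\dot\Phi=(h_R-mR)\Phi+O(\eps^3)$. Lemma~\ref{lem:exp}, with $M=\mathrm{diag}(0,-2mR)$, shows that $e^{-it(h_R-mR)}=O(1)$ uniformly on $[0,\tau]$. Duhamel's formula now gives $e^{-i\tau(h_R-mR)}=\Phi(\tau)+O(\eps^3)$.
\end{proof}

\section{Dynamics of Atomic Non-classicality}
\label{sec:dyn}

If the field is the vacuum, Eq.~\eqref{eq:U} shows that $\rho(\tau)$ is a product state at $\tau=\pi/\sqrt{1+\Delta^2}$. All other Gaussian fields are covered by our main result.

\begin{theorem}
\label{thm:main}
Let $\Delta$ be real, let $\rho_a$ be any atomic state, and let $\rho_f$ be any state \eqref{eq:field} other than the vacuum.
\begin{enumerate}[label=(\roman*)]
\item If $r>0$, or $\nth=0$, or $\rho_a$ is pure, then $\rho(\tau)$ is NPT for every $\tau>0$.
\item Otherwise $\rho(\tau)$ is separable for
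\begin{equation}
0\le\tau\le\tau_0=\frac{1}{2(1+|\alpha|\sinh b)}\ln\Big(1+\frac1{4\chi}\Big).
\label{eq:tau0}
\end{equation}
Here $\chi$ is the ratio of the larger to the smaller eigenvalue of $F_b^{-1}\rho_aF_b^{-1}$, and $F_b=\ket g\bra g+e^b\ket e\bra e$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:N}
Let $\rho_a(\tau)=\tr_f\rho(\tau)$. For every non-vacuum Gaussian field, every atomic state and every $\Delta$,
\[
N(\rho_a(\tau))<\tfrac12\qquad\text{for all }\tau>0 .
\]
\end{corollary}

\begin{proof}
A state with a pure marginal is a product state. For pure $\rho_a$, Theorem~\ref{thm:main}(i) therefore makes $\rho_a(\tau)$ positive definite. Mixtures inherit this property, and Eq.~\eqref{eq:N} gives the claim.
\end{proof}

We prove the theorem for $\nth=0$ in Sec.~\ref{sec:pure}, for $\nth>0$ and $r>0$ in Sec.~\ref{sec:squeeze}, and for $\nth>0$ and $r=0$ in Sec.~\ref{sec:purity}. At finite temperature we use a first order version of the known link between the partial transpose of a qubit and an operator commutator \cite{kraus}.

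\begin{lemma}
\label{lem:test}
Let $T_0$, $T_1$ and their adjoints be continuous on $\cD$, with $[T_0,T_0^\dagger]=0$, and put $T=T_0+\eps T_1$. Suppose that a matrix of the form
\begin{equation}
\begin{pmatrix}1&T^\dagger\\T&TT^\dagger\end{pmatrix}+O(\eps^2)
\label{eq:normal}
\end{equation}
is PPT along a sequence $\eps\to0^+$. Then $\Xi=[T_0,T_1^\dagger]+[T_1,T_0^\dagger]$ is non-negative on $\cD$.
\end{lemma}

\begin{proof}
Take $(f_+,f_-)=(-Tf,f)$ in Eq.~\eqref{eq:ppt}. This gives
\[
0\le\|T^\dagger f\|^2-\|Tf\|^2+O(\eps^2)=\eps\langle f,\Xi f\rangle+O(\eps^2).\qedhere
\]
\end{proof}

\subsection{Variation of field intensity at zero temperature}
\label{sec:pure}

Let $\nth=0$, so that the field is in the state $\psi=D(\alpha)S(r)\ket0=\sum_nc_n\ket n$. This vector is an eigenvector of $a\cosh r+a^\dagger\sinh r$, which gives
\begin{equation}
\sqrt{n+1}\,c_{n+1}=Bc_n+A\sqrt n\,c_{n-1}\quad;\quad A=-\tanh r\quad;\quad B=\alpha+\bar\alpha\tanh r .
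\label{eq:rec}
\end{equation}

\begin{lemma}
\label{lem:rank}
If $(\alpha,r)\ne(0,0)$ and $\tau>0$, the four field vectors $\bra jU\ket k\psi$, $j,k\in\{g,e\}$, are linearly independent.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:U}, a linear relation among them has the form
\[
(x_1\kappa_{n+1}+x_2\bar\kappa_n)c_n+x_3\sqrt{n+1}\,s_{n+1}c_{n+1}+x_4\sqrt n\,s_nc_{n-1}=0\qquad\text{for all }n .
\]
Eliminating $c_{n+1}$ by Eq.~\eqref{eq:rec}, we obtain
\begin{equation}
\mu_nc_n+\nu_nc_{n-1}=0\quad;\quad
\mu_n=x_1\kappa_{n+1}+x_2\bar\kappa_n+Bx_3s_{n+1}\quad;\quad
\nu_n=\sqrt n\,(Ax_3s_{n+1}+x_4s_n).
\label{eq:munu}
\end{equation}
Since $\theta_n\to\infty$ and $\theta_{n+1}-\theta_n\sim\tau/(2\sqrt n)$, every angle $\theta$ is the limit modulo $2\pi$ of a subsequence of $\theta_n$. All limits below are taken along such a subsequence, and they are unchanged by $n\to n+1$. We have
\begin{equation}
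\mu_n\to(x_1+x_2)\cos\theta\quad;\quad\nu_n\to(Ax_3+x_4)\sin\theta .
\label{eq:lim1}
\end{equation}
If $x_2=-x_1$ and $x_4=-Ax_3$, the next order is
\begin{equation}
\sqrt n\,\mu_n\to\big[(2i\Delta-\tau/2)x_1+Bx_3\big]\sin\theta\quad;\quad
\sqrt n\,\nu_n\to\tfrac12\tau Ax_3\cos\theta .
\label{eq:lim2}
\end{equation}

Suppose first that $r>0$. Then $A\ne0$, so by Eq.~\eqref{eq:rec} no two consecutive amplitudes vanish. Equation~\eqref{eq:munu} at $n$ and $n+1$, with $c_{n+1}$ eliminated, is a homogeneous system for $(c_n,c_{n-1})$. Its determinant must vanish:
\begin{equation}
A\sqrt{\frac n{n+1}}\;\mu_n\mu_{n+1}=\nu_n\Big(\nu_{n+1}+\frac{B\mu_{n+1}}{\sqrt{n+1}}\Big).
\label{eq:det}
\end{equation}
Inserting Eq.~\eqref{eq:lim1} with $\theta=0$ and $\theta=\pi/2$ gives $x_2=-x_1$ and $x_4=-Ax_3$. Now multiply Eq.~\eqref{eq:det} by $n$ and insert Eq.~\eqref{eq:lim2}. The angle $\theta=0$ gives $x_3=0$, and then $\theta=\pi/2$ gives $x_1=0$.

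Suppose next that $r=0$. Then $A=0$, $B\ne0$ and $c_{n-1}=\sqrt n\,c_n/B\neq0$, so Eq.~\eqref{eq:munu} reads $B\mu_n+x_4ns_n=0$. Since $\mu_n$ is bounded and $ns_n$ is not, $x_4=0$ and $\mu_n=0$. Equations~\eqref{eq:lim1} and \eqref{eq:lim2} give $x_2=-x_1$ and $Bx_3=(\tau/2-2i\Delta)x_1$. If $x_1\neq0$, then
\[
0=n\re\frac{\mu_n}{x_1}=n\Big(\cos\theta_{n+1}-\cos\theta_n+\frac\tau2s_{n+1}\Big)\to\frac{\tau^2}8\cos\theta,
\]
by Taylor's formula for $\cos(\tau\sqrt{x+\Delta^2})$ at $x=n+1$. This is false at $\theta=0$. Hence all $x_j$ vanish.
\end{proof}

By the lemma, there is a finite rank operator on the field that maps the vectors $\bra jU\ket k\psi$ to an orthonormal basis $\ket j\ket k$ of $\mathbb C^2\otimes\mathbb C^2$. It sends $U(\ket k\otimes\psi)$ to $\ket\Psi\otimes\ket k$, where $\ket\Psi=\ket{gg}+\ket{ee}$ is a Bell vector shared by the atom and the first factor. This filter turns $\rho(\tau)$ into $\ket\Psi\bra\Psi\otimes\rho_a$, which is NPT. Hence $\rho(\tau)$ is NPT for every $\rho_a$. This proves Theorem~\ref{thm:main}(i) for $\nth=0$.

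\subsection{Variation of squeeze parameter at finite temperature}
\label{sec:squeeze}

Let $\nth>0$ and $r>0$, and suppose that $\rho(\tau)$ is PPT for some $\tau>0$.

The entry $\varrho_{++}$ vanishes only if $\rho_a$ is proportional to $\ket-\bra-$. Since $w^2=v/u$ is a non-constant M\"obius function of $e^{2i\varphi}$, this happens in at most finitely many directions. Choose $\varphi_0\in(0,\pi/2)$ such that $\varrho_{++}>0$ in all four directions $\pm\varphi_0$, $\pi\pm\varphi_0$, and let $\varphi$ be any one of them.

By Eq.~\eqref{eq:imm}, $\im m>0$. Thus $\eta$ is exponentially small in $R$, and only the first branch of Eq.~\eqref{eq:bands} survives, however mixed the atom is. Write
\[
W_-=\frac im(P-p_0)\quad;\quad p_0=-i(m\Delta+d).
\]
Multiplying Eq.~\eqref{eq:bands} on the left by the atomic filter $\mathrm{diag}\big(1,2m^2/(i\eps)\big)$ gives
\[
\begin{pmatrix}1\\Q\end{pmatrix}G_+\tilde J_++O(\eps^2)\quad;\quad Q=P-p_0-\frac\eps{2m}\{L,P-p_0\},
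\]
where $\tilde J_+=(1,\ \eps W_+/2m)+O(\eps^2)$ is the first row of $\tilde J$. The atomic state now enters $Z_R$ only through
\[
\tilde J_+\varrho\,\tilde J_+^\dagger=\varrho_{++}\big(1+\eps\ell(P)\big)^2+O(\eps^2),
\]
where $\ell$ is a real polynomial of degree at most one. With $q=q_++\ell$, the filtered $Z_R$ is therefore a positive multiple of $KK^\dagger+O(\eps^2)$, where
\[
K=\begin{pmatrix}1\\Q\end{pmatrix}e^{-i\tau L}\big(1+\eps q(P)\big).
\]

Next apply the field filter $(1-\eps q(P))e^{i\tau L}$. By Eq.~\eqref{eq:shift}, and because $q(P)$ commutes with $P$, the result has the form \eqref{eq:normal} with
\[
T_0=P-p_1\quad;\quad T_1=-\frac1{2m}\{L,T_0\}\quad;\quad p_1=p_0+\frac{\tau m}2 .
\]
The operator $T_0$ is normal, and $T_1$ equals $-\frac12\{X,T_0\}$ plus a polynomial in $P$. Hence
\[
\Xi=-\tfrac12\big[T_0,\{X,T_0^\dagger\}\big]-\tfrac12\big[\{X,T_0\},T_0^\dagger\big]=-\tfrac i2(T_0-T_0^\dagger)=-\im p_1 .
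\]
Equation~\eqref{eq:ZR} and Lemma~\ref{lem:test} give $\im p_1\le0$, that is,
\begin{equation}
\frac\tau2\im m\le\Delta\re m+\re d .
\label{eq:key}
\end{equation}

Under $\varphi\to\varphi+\pi$, both $u$ and $v$ change sign, so $m$ is unchanged and $d\to-d$. Under $\varphi\to-\varphi$, both are conjugated, so $m\to-\bar m$. Thus the left side of Eq.~\eqref{eq:key} has the same positive value in all four directions, while the four right sides add up to zero. This contradiction proves Theorem~\ref{thm:main}(i) for $\nth>0$ and $r>0$.

\subsection{Variation of atomic purity without squeezing}
\label{sec:purity}

Let $\nth>0$ and $r=0$. We may take $m=1$, so that $w=e^{b-i\varphi}$ and $L=X+L_0$. Now $|\eta|=1$. Both branches survive, and the outcome depends on the atomic state.

\emph{Pure atom.} Suppose that $\rho(\tau)$ is PPT for some $\tau>0$. Choose $\varphi$ such that the atomic state vector is proportional to $\ket++\zeta\ket-$ with $\zeta\ne0$; this excludes at most two directions. Let $R\to\infty$ through multiples of $\pi/\tau$, so that $\eta=1$. Put
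\[
T_0=\zeta e^{2i\tau L}=\zeta_0e^{2i\tau X}\quad;\quad\zeta_0=\zeta e^{2i\tau L_0}.
\]
Then $T_0^\dagger=|\zeta_0|^2T_0^{-1}$ and $T_0PT_0^{-1}=P-\tau$.

Applying Eq.~\eqref{eq:bands} to the column $(1,\zeta)^{\mathsf T}$ shows that $Z_R$ is a positive multiple of $KK^\dagger$, where the column $K$ has entries
\begin{align*}
K_+&=e^{-i\tau L}(1+\eps E_+)+O(\eps^2),&E_+&=q_++\tfrac12\zeta W_+-\tfrac12\tilde W_+T_0,\\
K_-&=\zeta e^{i\tau L}(1+\eps E_-)+O(\eps^2),&E_-&=q_--\tfrac12\zeta^{-1}W_-+\tfrac12\tilde W_-T_0^{-1}.
\end{align*}
Here $\tilde W_\pm=e^{\pm i\tau L}W_\pm e^{\mp i\tau L}$ differs from $W_\pm$ by a constant. The field filter $(1-\eps E_+)e^{i\tau L}$ produces the form \eqref{eq:normal} with $T_1=T_0E$, where $E=E_--T_0^{-1}E_+T_0$. Consequently
\begin{equation}
\Xi=|\zeta_0|^2\big[T_0(E+E^\dagger)T_0^{-1}-(E+E^\dagger)\big].
\label{eq:Xi}
\end{equation}

Terms of $E$ that are functions of $X$, or anti-Hermitian polynomials in $P$, do not contribute to Eq.~\eqref{eq:Xi}. Both classes are preserved by conjugation with $T_0$, and we write $\equiv$ for equality modulo such terms. We have $W_\pm\equiv\mp iP$. Since $W_+W_-=P^2+2idP+\Delta^2-d^2$, we also have $q_\pm\equiv\pm\tau dP$. It follows that $E\equiv P\,y(X)$, where
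\[
y(X)=-2\tau d+\tfrac i2(\zeta-\zeta^{-1})-\tfrac i2(T_0-T_0^{-1}),
\]
and hence $\Xi=-2\tau|\zeta_0|^2\re y(X)$. The function $y$ is bounded and continuous, so Lemma~\ref{lem:test} requires, for every real $x$,
\[
\re y(x)=y_0+\tfrac12\big(|\zeta_0|+|\zeta_0|^{-1}\big)\sin(2\tau x+\arg\zeta_0)\le0\quad;\quad
y_0=\re\big[-2\tau d+\tfrac i2(\zeta-\zeta^{-1})\big].
\]
Thus $y_0\le-1$, and the same must hold in the direction $\varphi+\pi$. Passing to that direction exchanges $\ket+$ and $\ket-$, so $\zeta\to\zeta^{-1}$, $d\to-d$ and $y_0\to-y_0$. This contradiction completes the proof of Theorem~\ref{thm:main}(i).

\emph{Mixed atom.} We combine a coherent state representation, as used for dephasing in \cite{pernice}, with the separability of operators close to the identity \cite{braunstein}. By Eq.~\eqref{eq:apm},
\[
F_b^{-1}h_cF_b=h+M_\alpha\quad;\quad M_\alpha=\alpha e^b\sigma_-+\bar\alpha e^{-b}\sigma_+ .
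\]
The anti-Hermitian part of $M_\alpha$ has norm $|\alpha|\sinh b$. With $k=1+|\alpha|\sinh b$, the operator $\tilde U(t)=e^{-it(h+M_\alpha)}$ therefore has norm at most $e^{kt}$ for $t\geq0$. Let $\tilde\rho=F_b^{-1}\rho_aF_b^{-1}$, with eigenvalues $0<\tilde\rho_1\le\tilde\rho_2$. By Lemma~\ref{lem:filter},
\begin{equation}
\rho(\tau)=(1-e^{-2b})(F_b\otimes\Gamma)\,\tilde U(\tau)\tilde\rho\,\tilde U(\tau)^\dagger\,(F_b\otimes\Gamma)^\dagger .
\label{eq:rhoU}
\end{equation}

For $n=0,1$, the map $(\mathcal C_nf)(z)=\bra nD(z)^\dagger f$ is an isometry into $L^2(\mathbb C,d^2z/\pi)$. These maps satisfy $\mathcal C_0a^\dagger=\bar z\,\mathcal C_0$ and $\mathcal C_0a=z\,\mathcal C_0+\mathcal C_1$. Define the Hermitian matrix
\[
h_z=\Delta\sigma_z+(z+\alpha\cosh b)\sigma_-+(\bar z+\bar\alpha\cosh b)\sigma_+ ,
\]
and put $U_z=e^{-i\tau h_z}$. Then $\|\mathcal C_0(h+M_\alpha^\dagger)-h_z\mathcal C_0\|\le k$. Duhamel's formula gives $\|\mathcal C_0\tilde U(\tau)^\dagger-U_z^\dagger\mathcal C_0\|\le e^{k\tau}-1$. Since $\mathcal C_0^\dagger\mathcal C_0=1$, we obtain, with $\ket z=D(z)\ket0$,
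\begin{equation}
\tilde U(\tau)\tilde\rho\,\tilde U(\tau)^\dagger=\int\frac{d^2z}\pi\,U_z(\tilde\rho-\tilde\rho_1)U_z^\dagger\otimes\ket z\bra z+(\tilde\rho_1+\mathcal E)\quad;\quad
\|\mathcal E\|\le\tilde\rho_2(e^{2k\tau}-1).
\label{eq:sep}
\end{equation}
The integrand is a product of positive operators. For $\tau\le\tau_0$ we have $\|\mathcal E\|\le\tilde\rho_1/4$. Expand $\mathcal E=\sum_j\sigma_j\otimes\mathcal E_j$ over $j\in\{0,x,y,z\}$, with $\sigma_0=1$. Each $\mathcal E_j$ is Hermitian, with $\|\mathcal E_j\|\le\|\mathcal E\|$. Hence
\[
\tilde\rho_1+\mathcal E=\sum_j\sum_\pm\frac{1\pm\sigma_j}2\otimes\Big(\frac{\tilde\rho_1}4\pm\mathcal E_j\Big)
\]
is also a sum of products of positive operators. As $\Gamma$ is Hilbert-Schmidt, Eqs.~\eqref{eq:rhoU} and \eqref{eq:sep} express $\rho(\tau)$ as a mixture of product states that converges in trace norm. This proves Theorem~\ref{thm:main}(ii).

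For a resonant thermal field, these two results compare with earlier work as follows:
\begin{enumerate}[label=(\roman*)]
\item the pure atom case gives the conjecture of \cite{bose}, now for every pure atomic state;
\item the mixed atom case corrects the statement in \cite{scheel} that certain mixed atomic states become NPT instantaneously. This can also be seen from the $2\times2$ blocks used there. Neighbouring Rabi angles differ by at most $\tau$, uniformly in $n$. When the angles are set equal, the block determinant divided by its geometric weight is a positive constant. All blocks therefore remain positive for a finite time.
\end{enumerate}

\subsection{Variation of coupling strength}
\label{sec:coupling}

The classification in Theorem~\ref{thm:main} does not depend on $\Delta$, and neither does Corollary~\ref{cor:N}. The behaviour of $N$ near the maximally mixed value does depend on it. For an atom initially in $\ket g$, Eq.~\eqref{eq:U} gives the excited state population
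\[
P_e(\tau)=\sum_{n\ge0}\bra n\rho_f\ket n\,\frac{n+1}{n+1+\Delta^2}\,\sin^2\theta_{n+1}.
\]
With $\bar n$ the initial mean photon number, we note that:
\begin{enumerate}[label=(\roman*)]
\item sufficiently weak coupling excludes maximal mixedness. By Jensen's inequality, $P_e\le(\bar n+1)/(\bar n+1+\Delta^2)$. Since $\det\rho_a(\tau)\le P_e(1-P_e)$, for $\Delta^2>\bar n+1$ we have at all times
\[
N\ge\frac12-\frac{|\Delta|\sqrt{\bar n+1}}{\bar n+1+\Delta^2}>0;
\]
\item the inequality $N>0$ is not universal, even for $\xi\ne0$. For a squeezed vacuum, $\rho_a(\tau)$ is diagonal by photon parity, and $P_e\ge[(1+\Delta^2)\cosh r]^{-1}$ when $\theta_1=\pi/2$. If $(1+\Delta^2)\cosh r\le2$, then $P_e$ reaches $\frac12$ at some time, and there $N=0$;
\item the constant $\frac12$ in Corollary~\ref{cor:N} cannot be lowered, even at late times. The operator $h$ has pure point spectrum, so $\rho(\tau)$ is almost periodic \cite{bocchieri} and an initially pure atom returns arbitrarily close to purity.
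\end{enumerate}

\section{Conclusion}
\label{sec:conc}

Under the AJC or JC interaction, a two-level atom and a non-vacuum Gaussian field are entangled at all positive times exactly when the field is squeezed or one subsystem is initially pure. The mixed state values of the skew information seen numerically in \cite{mayero} thus hold for all parameters and all $t>0$. The role of squeezing is given by Eq.~\eqref{eq:imm}. At finite temperature it makes the Rabi frequency of the filtered dynamics complex. One branch then dominates far out in phase space, and the mixedness of the atom drops out.

The theorem establishes the sign of the partial transpose and gives no lower bound on the negativity. At finite temperature the proof uses the far tails of the Gaussian state, so the entanglement it detects may be very small and may be missed in a truncated number basis. The abrupt change at $r=0$ is consistent with the density of entangled states in infinite dimensions \cite{clifton}. Two questions remain open: the size of the negativity at high temperature, and the exact time at which entanglement first appears, if it does, in the case of Theorem~\ref{thm:main}(ii).

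\section*{Data availability}

All results are analytic, and no data were generated.

\end{document}
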